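# An exact law for the hierarchy at the transition to chaos: The singular relaxation of trajectories towards the Feigenbaum attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the law that emerges when an ensemble of trajectories descends the hierarchy of repellors around the Feigenbaum attractor. The time of flight to level $n$, divided by $2^n$, has a universal limit distribution, and summing over levels gives a power law with a universal log-periodic factor. We prove that the distribution is singular continuous, so this factor is not absolutely continuous on any interval. For the same reason, every limit of the ensemble is singular with respect to the invariant measure of the attractor. We also obtain the exact modulation of the fraction of occupied boxes. Outside a set of times of density zero it is a sawtooth that does not depend on the sampling ratio.

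## 1. Introduction

A hierarchical model explains an emergent property when the law of the whole can be derived from the laws of its modules. Robledo [1], building on work with Moyano [2], proposed the approach of trajectories to the Feigenbaum attractor as such a model. In that picture each module empties exponentially, while the complete hierarchy empties as a power of time with log-periodic oscillations. The effect is measured by the fraction $W_t$ of small boxes that an initially uniform ensemble still occupies at time $t$.

The published evidence consists of scaling arguments and simulations. Grassberger and Scheunert [3] described a typical trajectory as falling through generations of gaps, reaching generation $\log_2t+O(1)$ at time $t$. De Moura, Tirnakli and Lyra [4] observed the oscillations and fitted them with one harmonic. Grassberger [5] obtained the exponent $\varphi=0.800138\ldots$ from the total length of a generation. Tonelli and Coraddu [6] studied the dependence on the number of trajectories per box. None of these works determines the oscillating factor.

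Two rigorous results are related to ours. Bruin and Hawkins [7] showed that the maximal automorphic factor of maps of this kind is an odometer with an ergodic nonsingular measure. Dzhalilov [8] found a singular limit law for entrance times of the golden-mean critical circle map.

Here we derive the emergent law from the modules and determine its nature. The steps are these: i) Every trajectory is coded by its waiting times in successive modules, and the map acts on the code as binary subtraction. ii) The time of flight has a universal scaling limit, which yields an exact log-periodic power law (Theorem 1). iii) The carries in the binary sum of the waiting times leave a bias that makes this law singular, and iv) the same bias keeps the ensemble away from the invariant measure forever (Theorem 2). v) The box count $W_t$ is asymptotically a staircase with explicit plateaus (Theorem 3). Step ii) makes the picture of [1–3] rigorous by standard methods. Steps iii)–v) are the main new results.

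## 2. Brief review of the dynamics at the accumulation point

Consider the logistic map $1-\mu_\infty x^2$ on the symmetric interval bounded by its negative fixed point, and rescale that interval to $I=[-1,1]$. This gives an even unimodal map $f$ with $f(\pm1)=-1$. If $\beta$ is its positive fixed point, its renormalization is $Rf(x)=-f(f(\beta x))/\beta$. Write $f_n=R^nf$, let $\beta_n$ be the positive fixed point of $f_n$, and put
$$\Lambda_n=|f_n'(\beta_n)|,\qquad M_n=f_n'(-1).$$
Thus $\Lambda_n$ is the absolute multiplier of the repellor of period $2^n$, and $M_{n+1}=\Lambda_n^2$.

For some $\eta<1$,
$$|f_n'(x)|>1\ \text{ for }\beta_n\le|x|\le1,\qquad \|f_n-g\|_{C^3(I)}\le C\eta^n,\tag{1}$$
where $g=Rg$ is the Feigenbaum fixed point. The first statement holds because all periodic orbits are repelling and the Schwarzian derivative is negative [9]. The second is the exponential convergence of renormalization [10, 11].

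Our results apply to every even $C^3$ unimodal map $f$ whose renormalizations are all defined and satisfy (1). *Universal* means dependent only on $g$. For $g$ we omit the index $n$, so that $\beta=\lambda=1/\alpha$, with $\alpha$ Feigenbaum's constant, and $M=\Lambda^2$. The letters $C,c$ denote positive constants that may change from line to line, and $\asymp$ denotes equality up to such factors.

We need a few numerical facts about $g$. For these we use *Lanford's scale*, in which $g(0)=1$, $g(1)=-\lambda$ and $I=[-b,b]$. Lanford [12] tabulates a polynomial that differs from $g$ by less than $10^{-12}$ on the complex disc $|x|^2\le1.5$. Its rounded truncation is
$$\hat g=1-1.5276330x^2+0.1048152x^4+0.0267057x^6-0.0035274x^8+0.0000816x^{10}+0.0000253x^{12}.$$
The omitted coefficients, the largest being $-2.56\times10^{-6}$, and Cauchy's estimate give $|g-\hat g|<2\times10^{-5}$ and $|g'-\hat g'|<2\times10^{-4}$ on $[0,1.06]$. Substitution gives:

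| $x$ | 0.4 | 0.5492 | 0.55 | 0.62 | 0.75 | 1 | 1.058 | 1.06 |
|---|---|---|---|---|---|---|---|---|
| $\hat g$ | 0.75837 | 0.54947 | 0.54819 | 0.42971 | 0.17828 | −0.39953 | −0.54654 | −0.55166 |
| $-\hat g'$ | 1.1937 | 1.6009 | 1.6030 | 1.7806 | 2.0802 | 2.5029 | 2.5635 | 2.5653 |

As a limit of maps with negative Schwarzian, $g$ has nonpositive Schwarzian, so $|g'|^{-1/2}$ is convex on $(0,b]$. The last two columns then show that $|g'|$ increases on $(0,1.058]$ and exceeds $2.56$ on $[1.058,1.06]$. The positive fixed point $x_*=\lambda b$ lies in $(0.5492,0.55)$. The point $x_1>0$ with $g(x_1)=-x_*$ lies in $(1.058,1.06)$. Hence
$$0.399<\lambda<0.4,\qquad\Lambda>1.6,\qquad|g'(x_1)|>2.56.\tag{2}$$

We also use two standard facts. Let $\psi_a$ be countably many uniform contractions whose images tile $I$, with $\ln|\psi_a'|$ uniformly Lipschitz. Put $\mathcal P\phi=\sum_a|\psi_a'|\,\phi\circ\psi_a$.

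**(A)** There is a positive Lipschitz invariant density $h$, the associated stationary process of symbols is mixing, and $\mathcal P^l\phi\to h\int\phi$ uniformly on bounded sets of Lipschitz functions [13].

**(B)** Let $\mathcal G$ be the same sum over a finite subfamily, with leading eigenvalue $\Theta$. For positive Lipschitz $\phi$, the functions $\Theta^{-l}\mathcal G^l\phi$ converge uniformly to a positive limit. The pressure $\Pi(s)=\lim n^{-1}\ln\sum_w|\psi_w(I)|^s$, summed over compositions of $n$ members of the subfamily, is convex and analytic [14].

## 3. The approach to the attractor as a coded hierarchy

We describe in turn the elementary events, the modules, their self-similarity and the law that emerges.

**Elementary events.** Let $u_n$ be the positive inverse branch of $f_n$, and let $\ell_n=-u_n$. For the symbols $0$ and $k^\pm$, $k\ge1$, define
$$\psi_{n,0}(y)=-\beta_ny,\qquad\psi_{n,k^\pm}(y)=\mp\ell_n^{\,k}(-\beta_ny).$$
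The images of these maps tile $I$. The integer $k$, equal to zero for the symbol $0$, counts the iterations of $f_n$ needed to enter $[-\beta_n,\beta_n]$.

For a word $w=a_0\ldots a_{n-1}$ with integers $k_0,\ldots,k_{n-1}$, put
$$\psi_w=\psi_{0,a_0}\circ\cdots\circ\psi_{n-1,a_{n-1}},\qquad J_w=\psi_w(I),\qquad T(w)=\sum_{i<n}k_i2^i.$$
Words that begin at a later level are treated in the same way. All but countably many $x$ have a unique infinite code $a_0a_1\ldots$. If $w$ consists of its first $n$ symbols, we write $x=\psi_w(y_n)$ and $T_n=T(w)$.

Directly from the definitions, with $0^-=0$,
$$f_n\circ\psi_{n,k^\pm}=\psi_{n,(k-1)^-},\qquad f_n\circ\psi_{n,0}=\psi_{n,1^+}\circ f_{n+1}.\tag{3}$$
So one iteration subtracts one from the first symbol, borrowing from the next when necessary. In particular, $T_n$ is the first entrance time into $J_{0^n}$, and
$$f^{T(w)}\circ\psi_w=\psi_{0^n},\qquad f^{2^n}\circ\psi_{0^n}=\psi_{0^n}\circ f_n.$$

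**Modules.** Call the symbols $0$ and $1^+$ *good*. Their two branches form Feigenbaum's presentation function [15]. The $2^n$ intervals $J_w$ with $w$ good of length $n$ are mapped cyclically into one another. Their union $B_n$ is level $n$ of the hierarchy, and $\mathcal A=\bigcap B_n$ is the attractor.

The *phase* $\theta(x)=\sum k_i2^i$ is a 2-adic integer, and $\theta(f(x))=\theta(x)-1$. It identifies $\mathcal A$ with $\mathbb Z_2$, and the unique invariant measure on $\mathcal A$ with Haar measure.

Let $\tau_n$ be the time of flight to $B_n$. It is zero if $a_0,\ldots,a_{n-1}$ are all good. Otherwise let $i<n$ be the last index whose symbol is not good. By (3), this symbol first changes at time $T_i+1$ and then once every $2^i$ steps. It becomes good only on reaching $0$, and at that moment all earlier symbols equal $1^+$. Hence
$$\tau_n=T_i+(k_i-1)2^i+1.\tag{4}$$

By (1), the maps $\ell_n$ contract $[-1,\beta_n]$ uniformly towards $-1$, where the multiplier is $1/M_n$. Also $|\psi_{n,a}'|\le\sup_n\beta_n<1$. Summing geometric series in the chain rule gives, for all words,
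$$|\psi_{n,a}'|\asymp M_n^{-k},\qquad\big|(\ln|\psi_w'|)'\big|\le C.\tag{5}$$

Let $\mathbb P$ be normalized Lebesgue measure on $I$. By (5), the conditional density of $y_n$ given the earlier symbols is $\asymp1$. Therefore
$$\mathbb P(a_n=a\mid a_0,\ldots,a_{n-1})\asymp M_n^{-k}.\tag{6}$$
This is the exponential law of a module.

Since $\Lambda^{3/2}<M$, for large $n$ the conditional expectation of $\Lambda^{3k_i2^{i-n}}$ is $1+O(2^{i-n})$ for each $i<n$. Multiplying over $i$ gives the first of the bounds
$$\mathbb E\,\Lambda^{3T_n/2^n}\le C\quad(n\text{ large}),\qquad\mathbb P(T_n>2^ns)\le Ce^{-cs}\quad(\text{all }n).\tag{7}$$
The second follows from it and, for small $n$, from (6).

**Self-similarity.** Let $\psi_w^g$ be the composition with the same symbols built from $g$. Corresponding points of the two compositions differ by $O(\eta^i)$ at level $i$, where the derivative has $1+k_i$ factors. Consequently
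$$\big|\ln|\psi_w'|-\ln|(\psi_w^g)'|\big|\le C\sum_i\eta^i(1+k_i),\tag{8}$$
the sum being over the levels occupied by $w$.

Let $\mathcal G$ be the operator of the two good branches of $g$. Write its leading eigenvalue as $2^{-\varphi}$. By (8), replacing $f_i$ by $g$ at all levels $i\ge m$ changes $|B_n|$ by a factor $e^{O(\eta^m)}$. Applying (B) and then letting $m\to\infty$ gives
$$|B_n|\sim A\,2^{-\varphi n},\qquad A>0.\tag{9}$$
Here $\varphi>0$ by (6). It is the exponent evaluated in [5].

**The emergent law.** Let the ensemble $\mathbb P_\rho$ have any bounded density $\rho$ on $I$. Put $x_t=f^t(x)$, and let $L_t$ be the deepest level containing $x_t$. The mean volume of the level reached is $V_t=\mathbb E_\rho|B_{L_t}|$.

**Theorem 1.** *There is a universal, continuous, strictly increasing distribution function $F$ on $[0,\infty)$, with $1-F(s)\asymp\Lambda^{-4s}$, such that $\mathbb P_\rho(\tau_n\le2^ns)\to F(s)$ uniformly in $s$. Moreover,*
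$$V_t=A\,t^{-\varphi}\,[\Phi(t)+o(1)],\qquad\Phi(t)=(2^\varphi-1)\sum_{n\in\mathbb Z}\Big(\frac t{2^n}\Big)^{\varphi}\Big[1-F\Big(\frac t{2^n}\Big)\Big].\tag{10}$$
*The function $\Phi$ is universal, continuous and positive, and $\Phi(2t)=\Phi(t)$.*

*Proof.* Let $\mathcal P_n$ be the operator of all branches at level $n$. The density of $y_n$ is $\mathcal P_{n-1}\cdots\mathcal P_0\rho$. If $\rho$ is positive and Lipschitz, (5) keeps these densities in a bounded set of Lipschitz functions. On this set $\mathcal P_n\to\mathcal P$ uniformly, by (5) and (8). Replacing the last $l$ operators by $\mathcal P$, and letting first $n$ and then $l$ tend to infinity, we see from (A) that the densities converge to $h$. The operators do not increase $L^1$ norms, so convergence in $L^1$ extends to every $\rho$.

It follows that, for each $l$, the law of $(a_{n-l},\ldots,a_{n-1})$ converges to that of $l$ consecutive symbols of the stationary process $(a_m)_{m\in\mathbb Z}$ of $g$. The conditional bounds above hold for this process given its whole past. Define
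$$S_m=\sum_{j\ge1}k_{m-j}2^{-j},\qquad\tau=2^{1-j}\big(S_{1-j}-\tfrac12\big),\tag{11}$$
where, in the second formula, $j\ge1$ is the first index for which $a_{-j}$ is not good.

The symbols before level $n-l$ contribute $O(2^{-l})$ to the mean of $T_n/2^n$. The last $l$ symbols are all good with probability at most $C(1-c)^l$. Thus $T_n/2^n\to S_0$ and, by (4), $\tau_n/2^n\to\tau$ in distribution. Let $F$ be the distribution function of $\tau$.

We have $2S_{m+1}=S_m+k_m$. In terms of the *carry* $q_m=\lfloor S_m\rfloor$, this reads
$$q_m+k_m=2q_{m+1}+d_m,\qquad d_m\in\{0,1\},\tag{12}$$
and the fractional part $\{S_m\}$ has binary expansion $0.d_{m-1}d_{m-2}\ldots$.

Given the past, both $k_m=0$ and $k_m=1$ have probability at least $c$. The same is then true of both values of $d_m$. So $S_m$ has no atoms, $F$ is continuous, and the convergence to $F$ is uniform. Every finite word has conditional probability bounded below, so $S_m$ has support $[0,\infty)$. On the event $a_{-1}=1^-$ we have $\tau=S_{-1}/2$, so $F$ is strictly increasing.

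For the tail, $\tau\le S_0=(k_{-1}+S_{-1})/2$. Hence (6) and (7) give
$$1-F(s)\le CM^{-2s}\,\mathbb EM^{S_{-1}}\le C\Lambda^{-4s}.$$
The event $k_{-1}\ge2s+2$ gives the matching lower bound.

Finally, $L_t<n$ exactly when $\tau_n>t$. Therefore
$$V_t=\sum_{n\ge1}(|B_{n-1}|-|B_n|)\,\mathbb P_\rho(\tau_n>t).$$
Multiply by $t^\varphi$. By (9), (7) and $\tau_n\le T_n$, the terms are bounded by $C(t/2^n)^\varphi e^{-ct/2^n}$. Those with $|n-\log_2t|$ large are thus uniformly negligible. In the remaining terms we use (9) and the convergence to $F$, which gives (10). ∎

## 4. The emergent modulation as a singular function

Theorem 1 leaves open whether $\Phi$ oscillates at all. The digits $k$ in (11) are unbounded while the base is 2, so $S_0$ is a sum with overlaps, akin to the Bernoulli convolutions of Erdős [16]. Such a sum can be absolutely continuous. For instance, this happens if the $k$ are independent and each is even with probability $1/2$. For the Feigenbaum map it does not happen.

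**Theorem 2.** *(a) The distribution $F$ is carried by a set of Hausdorff dimension less than one. In particular, $F'=0$ almost everywhere.*

*(b) The continuous, strictly decreasing function $t^{-\varphi}\Phi(t)$ has zero derivative almost everywhere. Hence $\Phi$ is not absolutely continuous on any interval. It is neither constant nor a finite sum of harmonics in $\ln t$.*

*(c) The distribution $\nu$ of the phase $\theta$ under $\mathbb P_\rho$ is singular with respect to Haar measure. Every weak limit point of the distribution of $x_t$, as $t\to\infty$, is a translate of $\nu$ on $\mathcal A$. It is therefore singular with respect to the invariant measure.*

The proof rests on one inequality: long runs of ones among the digits $d_m$ are exponentially rarer than for a fair coin.

**Lemma 1.** *In the stationary process, $d_0=\cdots=d_{l-1}=1$ has probability at most $C(0.494)^l$.*

*Proof.* We work in Lanford's scale. Put $D=\ell'=1/|g'\circ u|$. The inverse branch $\ell$ has nonnegative Schwarzian, so $D^{-1/2}$ is concave and $D$ is convex. Hence
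$$H(y)=D(\lambda y)+D(-\lambda y)$$
is positive, even and nondecreasing in $|y|$.

The integers $k_0,k_1,\ldots$ depend only on $|y_0|$, so it suffices to follow even parts of densities. Restricting an even density $\phi$ to waiting time $k$, passing to the next level and taking the even part gives
$$\mathcal Q_0\phi(y)=\lambda\phi(\lambda y),\qquad\mathcal Q_k\phi(y)=\lambda\sum_\pm(\ell^k)'(\pm\lambda y)\,\phi\big(\ell^k(\pm\lambda y)\big)\quad(k\ge1).$$

The map $\ell$ sends $[-x_*,x_*]$ onto $[-x_1,-x_*]$, and its further iterates stay in $[-b,-x_*]$. On this last interval, convexity and (2) give
$$D\le\max\big(\Lambda^{-2},1/|g'(x_1)|\big)<\kappa:=1/2.56.$$
It follows that
$$\mathcal Q_0H\le\lambda H,\qquad\mathcal Q_1H\le\lambda H(x_1)\,H,\qquad\mathcal Q_kH\le\lambda\kappa^{k-1}H(b)\,H\quad(k\ge2).$$

By (2), $H(b)=1/\Lambda+1/|g'(x_1)|<1/1.6+1/2.56$. Also $\lambda x_1<0.424$, and the table shows that $u(0.424)>0.62$ and $1<u(-0.424)<1.058$. Thus
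$$H(x_1)\le D(0.424)+D(-0.424)<1/1.78+0.4.$$
We conclude that $\mathcal Q_kH\le p_kH$, where
$$p_0=0.4,\qquad p_1=0.385,\qquad p_k=0.40625\,\kappa^{k-1}\quad(k\ge2).$$
Given the past, the density of $y_0$ is at most $CH$. So prescribed values of $k_0,\ldots,k_{l-1}$ have conditional probability at most $C\prod_ip_{k_i}$.

Take $z=1.38$. Then $0.40625\,\kappa^2z/(1-\kappa^2z)<0.1084$, and therefore
$$\sum_{i\ge0}p_{2i+1}z^i<0.385+0.1084<0.494,$$
$$z^{-1}\sum_{i\ge0}p_{2i}z^i<\frac{0.4+2.56\times0.1084}{1.38}<0.494.$$

By (12), the digit $1$ arises in two ways. Either $q=2e$ and $k=2i+1$, or $q=2e+1$ and $k=2i$. In both cases the next carry is $e+i$. The two inequalities thus give, for every $q\ge0$,
$$\sum_{k:\ q+k\text{ odd}}p_k\,z^{(q+k-1)/2}\le0.494\,z^q.$$
Iterating $l$ times bounds the conditional probability of $l$ ones by $C(0.494)^lz^{q_0}$. Finally, $\mathbb Ez^{q_0}<\infty$ by (7). ∎

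*Proof of Theorem 2.* (a) Let $\sigma$ be the law of $\{S_0\}$. Since $\{2S_{m+1}\}=\{S_m\}$, it is invariant and ergodic for the doubling map. By Lemma 1,
$$\sigma[1-2^{-l},1)\le C(0.494)^l,$$
so $\sigma$ is not Lebesgue measure. Its entropy is therefore less than $\ln2$. By Billingsley's theorem [17], it is carried by a set $E$ whose dimension is its entropy divided by $\ln2$. By (11), $\tau$ lies almost surely in a countable union of affine images of $E$, which has the same dimension.

(b) By (10),
$$t^{-\varphi}\Phi(t)=(2^\varphi-1)\sum_n2^{-\varphi n}[1-F(t/2^n)].$$
Its Stieltjes measure is, up to sign, a countable sum of singular measures, each giving positive mass to every interval. This proves (b).

(c) The binary digits of $\theta$ in places $n,\ldots,n+l-1$ are all ones exactly when $\{T_{n+l}/2^{n+l}\}\ge1-2^{-l}$. As $n\to\infty$, the probability of this event tends to $\sigma[1-2^{-l},1)$.

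Let $\mathcal N$ be the set of 2-adic integers whose digit sequence is normal. Fatou's lemma, applied to the frequency of the block of $l$ ones, gives
$$2^{-l}\nu(\mathcal N)\le C(0.494)^l\quad\text{for all }l.$$
Hence $\nu(\mathcal N)=0$, whereas $\mathcal N$ has full Haar measure.

For $t\ge\tau_n$, the point $x_t$ lies in the same good interval $J_w$ of level $n$ as the point of $\mathcal A$ with phase $\theta(x)-t$. Suppose that $t\to\infty$ along a sequence converging to $t_*$ in $\mathbb Z_2$. Then, almost surely, $x_t$ converges to the point with phase $\theta(x)-t_*$. Since $\mathbb Z_2$ is compact, every weak limit point is a translate of $\nu$. Translation preserves singularity. ∎

## 5. The count of occupied boxes as a staircase

We now turn to the quantity used in [1, 2, 4–6]. The interval $[-1,1]$ of the logistic map is $X=[-f(0),f(0)]$ in our scale. Divide it into $N_b$ equal boxes and take $rN_b$ independent uniform initial points in $X$. Let $\rho_t$ be the density of $x_t$. By Lebesgue's differentiation theorem, as $N_b\to\infty$ the expected fraction of occupied boxes tends to
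$$W_t=\frac1{|X|}\int_X\big(1-e^{-r|X|\rho_t(x)}\big)\,dx.\tag{13}$$

Put $Y_n=[f_n^2(0),f_n(0)]$, and let $K_n$ be the union of the intervals $\psi_w(Y_n)$ over good words of length $n$. This forward-invariant set is the usual $n$-th stage in the construction of the Cantor set $\mathcal A$. The difference $K_n\setminus K_{n+1}$ consists of the gaps
$$\Gamma_w=\psi_w(Z_n),\qquad Z_n=\big(f_n^4(0),f_n^3(0)\big),$$
and $|\Gamma_w|\asymp|J_w|$. The argument for (9) also gives $|K_n|/|X|\sim A'2^{-\varphi n}$ with $A'>0$.

**Theorem 3.** *There is a universal constant $c_*>0$ with the following property. Put $\xi=\log_2(c_*t/\ln t)$ and $N=\lceil\xi\rceil$. Along a set of times of natural density one, and for every $r>0$,*
$$W_t\sim\frac{|K_N|}{|X|}\sim A'\,2^{-\varphi\xi}\cdot2^{-\varphi(\lceil\xi\rceil-\xi)}.\tag{14}$$

The last factor is the modulation. It is a sawtooth in $\xi$, and neither it nor $A'$ depends on $r$. The constant $c_*$ comes from comparing two exponents, one for the length of a typical gap and one for its population.

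Let $\Pi$ be the pressure of the good branches of $g$, and put $\chi=-\Pi'(1)$. By (8), (B) and Chernoff's bound, for each $\varepsilon>0$ the good words with
$$\big|\ln|J_w|+\chi n\big|\le\varepsilon n\tag{15}$$
carry a fraction $1-o(1)$ of the length of the gaps of level $n$.

For a residue $v$ modulo $2^n$, define
$$U_n^+(v)=\mathbb E\big[\Lambda_n^{T_n/2^n};\,T_n\equiv v\big],\qquad U_n^-(v)=\tfrac12\sum_w|J_w|.$$
The sum is over all words of length $n$ with $J_w\subset X$, $T(w)\equiv v$ and $T(w)<2^{n+1}$.

**Lemma 2.** *There is a universal $\gamma<\chi$ such that, for uniformly distributed $v$, both $-n^{-1}\ln U_n^\pm(v)$ converge to $\gamma$ in probability.*

*Proof.* Let $\pi_l(v)=\mathbb P(T_l\equiv v\bmod2^l)$, computed for $g$. Let $\gamma_l$ be the average of $-l^{-1}\ln\pi_l(v)$ over $v$. By (6), $c^l\le\pi_l\le1$. Take $n$ large and $n^{1/3}\le l\le n^{2/3}$.

We first show that
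$$\pi_l(v)\le n^C\,\pi_l(v+q)\qquad(0\le q\le n^2).\tag{16}$$
At each place where $q$ has binary digit one, replace $0$ by $1^+$ and $k^\pm$ by $(k+1)^\pm$. This operation is injective and adds $q$ to $T(w)$. It involves only the first $O(\ln n)$ symbols, so by (5) it changes lengths by a factor at most $n^C$. This proves (16).

Cut the $n$ levels into blocks of length $l$, with a last block of length between $l$ and $2l$. Let $v_j$ be the integers formed by the digits of $v$ in the blocks other than the first and last.

The event that some $k_i$, $i<n$, exceeds $n^2$ has probability at most $Ce^{-cn^2}$. By (7) and the Cauchy–Schwarz inequality, its contribution to $U_n^+$ is also negligible compared with $c^n$. We discard this event, so every carry $\lfloor T_i/2^i\rfloor$ is at most $n^2$.

Given the earlier symbols and the incoming carry $q$, block $j$ produces the digits $v_j$ with probability $\asymp\pi_l(v_j-q)$. This follows from (5) and (8), since $n^2\eta^l\to0$. By (16), that probability lies between $n^{-C}\pi_l(v_j-n^2)$ and $n^C\pi_l(v_j)$.

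For an upper bound, leave the first and last blocks unconstrained. As in (7), the conditional expectation of $\Lambda_n^{T_n/2^n}$ over the last block is bounded.

For a lower bound, produce the required digits in these two blocks with $k_i\in\{0,1\}$. This costs a factor $e^{-O(l)}$ and ensures $T_n<2^{n+1}$. Choose the first two symbols among $00$, $01^+$, $1^+0$ and $1^+1^-$. These represent all residues modulo 4. Their intervals lie in $X$, because $\psi_{0,1^+}$ is increasing and sends $f_1(0)$ to $f(0)$.

Altogether,
$$e^{-Cn^{3/4}}\prod_j\pi_l(v_j-n^2)\le U_n^-(v)\le U_n^+(v)\le e^{Cn^{3/4}}\prod_j\pi_l(v_j).\tag{17}$$
For uniform $v$, the $v_j$ are independent and uniform. The logarithm of either product therefore has mean $-n\gamma_l+O(l)$ and variance $O(nl)=o(n^2)$.

When $f=g$ we have $U_n^-\le\pi_n\le U_n^+$, so (17) gives $|\gamma_n-\gamma_l|\le Cn^{-1/4}$. Taking $n=l^2$ shows that $\gamma_l$ converges along $l=2^{2^i}$. Every large $n$ has such an $l$ in $[n^{1/3},n^{2/3}]$. Hence $\gamma_n$ has a limit $\gamma$, and Chebyshev's inequality gives convergence in probability.

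It remains to compare $\gamma$ with $\chi$, in Lanford's scale. We have $\mathcal Q_01=\lambda$ and $\mathcal Q_11=\lambda H\ge2\lambda D(0)>0.798\lambda$. Keeping only the words whose $k_i$ are the digits of $v$ gives
$$\gamma\le\ln\alpha-\tfrac12\ln0.798<\ln\alpha+0.113.$$

The good branches preserve $[-\lambda,1]$, and $\psi_{1^+}$ maps this interval onto $[g(\lambda),1]\subset[0.75,1]$. On it, $|\psi_0'|=\lambda$ and, by the table, $0.399\lambda<|\psi_{1^+}'|<\lambda/2.07$. By convexity of $\Pi$,
$$\chi\ge\Pi(1)-\Pi(2)\ge\ln\alpha+\ln\frac{1.399}{1+2.07^{-2}}>\ln\alpha+0.125.\qquad∎$$

*Proof of Theorem 3.* We begin with the escape from a gap. In Lanford's scale, $u$ maps $Z=(\lambda^2,g(\lambda))$ onto $(\lambda,g(\lambda))$. Differentiating $Rg=g$ at $1$ gives
$$|g'(\lambda)|=|g'(1)|/|g'(g(\lambda))|>1.$$
So $u$ contracts $Z$ into itself, and the same is true of $u_n$ and $Z_n$ for large $n$. Bounded distortion gives
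$$|(u_n^m)'|\asymp\Lambda_n^{-m}\ \text{ on }Z_n,\qquad|f_n^{-m}(Z_n)|\le C\Lambda_n^{-m}.\tag{18}$$
For the second bound, note that $\ell_n(Z_n)$ lies to the left of $Y_n$. Positive preimages of points to the left of $Y_n$ exceed $f_n(0)$ and have no preimages themselves. Thus $f_n^{-m}(Z_n)$ is covered by $u_n^m(Z_n)$ and the intervals $\pm\ell_n^{\,j}u_n^{m-j}(Z_n)$, $1\le j\le m$. Their lengths are $O(M_n^{-j}\Lambda_n^{j-m})$, and $M_n\to\Lambda^2>\Lambda$.

Now let $w$ be good of length $n$, let $t\ge3\cdot2^n$, and put $v=t+T(w)$. If $x_t\in\Gamma_w$, then $x_v\in\psi_{0^n}(Z_n)$. This forces $v=T_n+m2^n$ with $m\ge0$ and $y_n\in f_n^{-m}(Z_n)$. By (5) and (18),
$$\int_{\Gamma_w}\rho_t\le C\Lambda_n^{-t/2^n}U_n^+(v).\tag{19}$$

Conversely, take a word $w'$ counted in $U_n^-(v)$ and put $m=(v-T(w'))/2^n\ge1$. By (3), $f^t(\psi_{w'}(u_n^my))=\psi_w(y)$ for $y\in Z_n$. Summing over these inverse branches gives
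$$\rho_t\ge c\,\Lambda_n^{-t/2^n}\,U_n^-(v)/|\Gamma_w|\quad\text{on }\Gamma_w.\tag{20}$$

Define
$$c_*=\frac{\ln2\,\ln\Lambda}{\chi-\gamma}.$$
Fix a large integer $Q$ and a small $\delta>0$. For $|n-N|\le Q$ we have $\ln t\sim n\ln2$, and so
$$\frac t{2^n}\ln\Lambda_n=(1+o(1))\,2^{\xi-n}(\chi-\gamma)\,n.$$

As $t$ ranges over $[2^p,2^{p+1})$, only boundedly many such $n$ occur, all smaller than $p$. For each $w$, the residue of $v=t+T(w)$ is then uniformly distributed. Call $w$ *typical at time $t$* if (15) holds and $|\ln U_n^\pm(v)+\gamma n|\le\varepsilon n$. By Lemma 2, Fubini's theorem and Markov's inequality, for all but $o(2^p)$ of these times the typical words carry a fraction $1-o(1)$ of the gap length at each of these levels.

Discard also the times at which $\xi$ is within $\delta$ of an integer. They have upper density $O(\delta)$. On a typical gap, (20) bounds the density from below, and (19) bounds its average from above, by quantities of the form
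$$\exp\big\{n\big[(\chi-\gamma)(1-2^{\xi-n})+O(\varepsilon)\big]\big\}.$$
Choose $\varepsilon$ small compared with $\delta$. The lower bound tends to infinity for $N\le n\le N+Q$, and the upper bound tends to zero for $N-Q\le n<N$. In (13), the gaps of the first group therefore contribute $1-o(1)$ of their length. Those of the second contribute $o(|K_N|)$.

The deeper levels have total length $O(2^{-\varphi Q}|K_N|)$. For the shallower ones, note that $f_n$ maps $[-\beta_n,\beta_n]$ into $Y_n$. Hence $x_t\in K_n$ once $t\ge T_{n+1}+2^n$. By (7), the mass outside $K_{N-Q}$ is at most $C\exp(-c\,2^Q\ln t)$, which is $o(|K_N|)$ when $Q$ is large.

Thus $|X|W_t/|K_N|=1+O(2^{-\varphi Q})+o(1)$ outside a set of upper density $O(\delta)$, and this set does not depend on $r$. Letting $Q\to\infty$ and $\delta\to0$ sufficiently slowly with $t$ proves (14). ∎

## 6. Summary and discussion

The passage from exponential modules to a collective power law, proposed in [1], is established by (6) and (10). It holds for every map satisfying (1) and every bounded initial density, with the same function $\Phi$. This function is singular, so the single harmonic used to fit such oscillations can only be an approximation. The whole decay of $t^{-\varphi}\Phi(t)$ takes place on a set of rescaled times of dimension less than one.

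The singularity belongs to the approach to the attractor. Limit laws of hitting times taken with respect to an ergodic invariant measure are always absolutely continuous [18]. Here the ensemble reaches the attractor but keeps a biased phase at every depth. In particular, the odometer factor studied in [7] has no equivalent invariant probability measure.

The box count behaves differently from the mean volume. At a fixed sampling ratio it is not of the form $t^{-\varphi}$ times a periodic function of $\log_2t$. It rests on plateaus equal to the lengths of the stages of the Cantor set, with successive heights in the limiting ratio $2^{-\varphi}$, and its modulation is the sawtooth in (14).

Theorem 3 takes $N_b\to\infty$ first. It gives no rate of convergence and does not describe the exceptional times. We have proved that $c_*$ is finite and positive and that the dimension in Theorem 2 is less than one, but we have not evaluated either number. Lemma 1 uses numerical properties of the quadratic fixed point, so other critical orders need a separate estimate.
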